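\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}

\title{Rigidity of Ramanujan graphs and complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite complex is Ramanujan if the nontrivial spectrum of each geometric operator lies in the spectrum of that operator on the universal cover. The definition applies to arbitrary graphs and complexes, but the familiar examples are covered by biregular trees and Bruhat--Tits buildings. We prove that in nonpositive curvature this is forced.

A leafless tree which covers an infinite family of Ramanujan expanders is a uniform subdivision of a biregular tree. An irreducible, geodesically complete CAT(0) complex which covers such a family is a biregular tree or a Bruhat--Tits building. A Gromov hyperbolic complex which covers one is quasi-isometric to a tree. In the excluded cases the Ramanujan bound fails by an arbitrary power of the size, for a $0/1$ operator of logarithmic range.

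The curvature hypothesis is needed: we construct Ramanujan expanders which do not come from buildings, without using automorphic forms.
\end{abstract}

\maketitle

\section{Introduction}

The Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS} are the $(k+1)$-regular graphs whose nontrivial eigenvalues lie in $[-2\sqrt k,2\sqrt k]$, the spectrum of their covering tree. For a graph which is not regular, one must decide which operators to compare with the cover. Evra, Feigon, Maurischat and Parzanchevski \cite{EFMP,EFMP2} examine five definitions and argue for the strongest, which compares all geometric operators. They construct infinite families of $(p^3+1,p+1)$-biregular graphs which satisfy it. The same definition is used for complexes \cite{First}, where examples come from Bruhat--Tits buildings \cite{LSV,First,DMZ}.

This leaves a basic problem: which trees, and which complexes, cover infinitely many Ramanujan quotients? We show that for graphs the biregular case of \cite{EFMP} is the only one. For irreducible complexes of nonpositive curvature, the same holds for Bruhat--Tits buildings.

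\subsection{Ramanujan families}

Let $X=\Gamma\backslash\U$ be a finite connected simplicial complex with infinite universal cover $\U$, and let $G=\Aut(\U)$. An operator of finite range on functions on the ordered cells of $\U$, or on some $G$-orbits of them, is \emph{geometric} if it commutes with $G$. It then acts on $X$ as well. A function on $X$ is \emph{trivial} if its lift is invariant under $G'=[G,G]$. Let $L^2_0(X)$ be the orthogonal complement of the trivial functions.

\begin{defn}[\cite{EFMP}]
$X$ is \emph{Ramanujan} if, for every geometric operator $T$, the spectrum of $T$ on $L^2_0(X)$ is contained in its spectrum on $L^2(\U)$.
\end{defn}

Let $|X|$ be the number of vertices, and $t(X)$ the dimension of the space of trivial functions on vertices. When $G$ has a large abelianization, almost all functions may be trivial, and the definition says little. We therefore call a sequence $X_i$ of Ramanujan quotients of $\U$ a \emph{Ramanujan family} if $|X_i|/t(X_i)\to\infty$. Every infinite sequence of Ramanujan expanders covered by $\U$ is such a family (Lemma \ref{lem:trivial}).

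\subsection{Main results}

\begin{thm}\label{thm:graphs}
If a tree without leaves covers a Ramanujan family, then it is obtained from a $(K+1,k+1)$-biregular tree, $K\ge k\ge1$, by subdividing all edges into the same number of parts.
\end{thm}

We say that $\U$ is CAT(0) if it carries a $G$-invariant CAT(0) metric which induces its topology. It is \emph{irreducible} if it is not a nontrivial metric product.

\begin{thm}\label{thm:cat}
Let $\U$ be an irreducible, geodesically complete CAT(0) complex which covers a Ramanujan family. Then $\U$ is isometric to a biregular tree, or to a Bruhat--Tits building of dimension at least two on which $G$ acts strongly transitively.
\end{thm}

In negative curvature we do not need geodesic completeness.

\begin{thm}\label{thm:hyp}
Let $\U$ cover a Ramanujan family $X_i$. Assume that $\U$ is Gromov hyperbolic, or that it is CAT(0) and $\pi_1(X_1)$ contains a rank one isometry. Then the groups $\pi_1(X_i)$ are virtually free.
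\end{thm}

For example, neither a Fuchsian building nor an exotic irreducible affine building covers a Ramanujan family.

The failure in the excluded cases is large, and it is visible on adjacency matrices. A $G$-invariant set $S$ of pairs of vertices at graph distance at most $R$ has a geometric adjacency operator $T_S$. Define the \emph{defect}
\[
\delta_X(R)=\max_{S\neq\emptyset}\ \|T_S\|_{L^2_0(X)}\big/\|T_S\|_{L^2(\U)} .
\]
If $X$ is Ramanujan, then $\delta_X(R)\le1$ for all $R$, as one sees from $T_S^*T_S$.

\begin{thm}\label{thm:defect}
Suppose that $\U$ satisfies the geometric hypotheses of one of Theorems \ref{thm:graphs}--\ref{thm:hyp}, but not its conclusion. Then there are $C,c>0$ such that every finite quotient $X$ with $|X|\ge C\,t(X)$ satisfies
\[
\delta_X(R)\ge c\,e^{cR}/|X|\qquad\text{for all }R\ge C .
\]
\end{thm}

Finally, the curvature hypotheses cannot be dropped.

\begin{thm}\label{thm:example}
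There is a Ramanujan family of expanders whose fundamental groups are non-amenable and have an infinite normal elementary abelian $2$-subgroup.
\end{thm}

Three limitations should be stated. The conditions we obtain are necessary ones: we do not settle the question of \cite{EFMP} on the existence of Ramanujan bigraphs for all $K,k$. We do not classify reducible CAT(0) complexes. Theorem \ref{thm:cat}, and the corresponding case of Theorem \ref{thm:defect}, use the rank rigidity theorem of the recent preprint \cite{RR}. No other result depends on it, including those on buildings and on rank one complexes.

\subsection{Earlier work}

Regular Ramanujan graphs exist in all degrees \cite{MSS,HMY}. For irregular graphs the weaker definitions are flexible. Every graph without loops has one-sided Ramanujan covers \cite{HPS}, and on the new functions of a random lift each \emph{fixed} operator has asymptotically optimal norm \cite{BC}. Lubotzky and Nagnibeda \cite{LN} found trees with no weakly Ramanujan quotient, because of eigenvalues inherited from a minimal quotient. Our obstruction is different: it affects every tree not listed in Theorem \ref{thm:graphs}, and it appears at range $O(\log|X|)$.

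The closest rigidity statements we know concern operator algebras. Houdayer and Raum \cite{HR} prove non-amenability of the von Neumann algebras of many tree groups which are not locally $2$-transitive. Caprace, Kalantar and Monod \cite{CKM} show that a hyperbolic group of type I with a uniform lattice has a cocompact amenable subgroup.

Several of our tools are borrowed. Testing $\sum u\otimes\bar u$ on the identity matrix goes back to Connes \cite{Con}; see also Pisier \cite{Pis}. Lemma \ref{lem:RD} is Haagerup's argument \cite{Haa}, in the centroid form of Sapir \cite{Sap}. The dichotomy between inequivalent axes and boundary transitivity is that of Bestvina--Fujiwara \cite{BF}, Hamenst\"adt \cite{Ham} and Caprace--Fujiwara \cite{CF}. Theorem \ref{thm:example} combines Margulis' affine expanders \cite{Mar} with Baumslag's metabelian groups.

\subsection{Summary of the sections}

Section \ref{sec:ops} fixes notation. In Section \ref{sec:spec} we define an operator on $\U\times\U$ which moves two points by congruent steps. We show that if its norm is small, then no large quotient is Ramanujan. Section \ref{sec:neg} shows that the norm is small in negative curvature, unless $G$ is transitive at infinity. Section \ref{sec:build} does the same for Euclidean buildings, by counting folded galleries. Section \ref{sec:final} proves the main theorems and gives the construction.

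\section{Geometric Operators}\label{sec:ops}

The group $G$ is second countable, locally compact and totally disconnected. It acts properly and cocompactly on $\U$, and it is unimodular since it contains the lattice $\Gamma$. Fix a vertex $o$ and let $O=Go$. Let $b(R)$ be the number of points of $O$ at graph distance at most $R$ from $o$; it grows at most exponentially.

A $G$-set $\Omega$ is \emph{proper} if it has finitely many orbits and compact open stabilizers. A \emph{shape} is a $G$-orbit $\omega\subseteq\Omega\times\Omega$. We write
\[
T_\omega f(x)=\sum_{y:\,(x,y)\in\omega}f(y),
\]
and $\deg\omega$ for the number of terms in this sum when it is nonempty. For a finitely supported function $a$ on shapes, let $T_a=\sum a(\omega)T_\omega$. The \emph{range} of a shape of $O$ is the distance between the two vertices of a pair in it.

A $G$-invariant kernel of finite range on $O$ has constant row sums and constant column sums. They are equal, as one sees by adding all entries of the induced matrix on $\Gamma\backslash O$. In particular $\|T_\omega\|\le\deg\omega$, both on $O$ and on $\Gamma\backslash O$.

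The norm of an operator with nonnegative kernel is monotone in the kernel, and can be computed on nonnegative vectors. We use this without comment. Norms without a subscript refer to the universal cover.

\begin{lem}\label{lem:trivial}
There are $C,d$, depending only on $\U$, such that $t(X)\le C(1+\operatorname{diam}X)^d$. In particular $|X|/t(X)\to\infty$ along an infinite sequence of expanders.
\end{lem}

\begin{proof}
Let $F$ be a finite set of representatives for the $G$-orbits of vertices. By the \v Svarc--Milnor argument there is a finite set $\Sigma\subseteq G$ with the following property. Every vertex within distance $r$ of $o$ equals $gv$, where $v\in F$ and $g$ is a product of $O(r+1)$ elements of $\Sigma\cup G_o$.

Modulo $G'$ we can write $g=\prod_{\sigma\in\Sigma}\sigma^{n_\sigma}\cdot h$, with $n_\sigma=O(r+1)$ and $h\in G_o$. As $G_oF$ is finite, the ball of radius $r$ meets $O((r+1)^{|\Sigma|})$ orbits of $G'$. Take $r=\operatorname{diam}X$.
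\end{proof}

\section{Spectral Analysis}\label{sec:spec}

For a finitely supported probability measure $\mu$ on the shapes of a proper $G$-set $\Omega$, put
\[
\Phi_\mu=\sum_\omega\frac{\mu(\omega)}{\deg\omega}\,T_\omega\otimes T_\omega,
\qquad \theta(\mu)=\|\Phi_\mu\|_{\ell^2(\Omega\times\Omega)} .
\]

\begin{defn}
$G$ is \emph{obstructed} if $\inf_\mu\theta(\mu)=0$ for $\Omega=O$.
\end{defn}

\begin{lem}\label{lem:change}
Let $G_0\le G$ be an open subgroup. If $\inf_\mu\theta(\mu)=0$ for some proper $G_0$-set $\Omega$, then $G$ is obstructed. In particular, a discrete non-amenable $G$ is obstructed.
\end{lem}

\begin{proof}
Write $\Omega=\bigsqcup_iG_0/H_i$. Let $\rho$ be the right regular representation of $G$; on $G_0$ it is a multiple of the regular representation. Let $P_H$ be the average of $\rho$ over a compact open subgroup $H$.

A shape $\omega=G_0\cdot(H_i,g_\omega H_j)$ has degree $[H_i:H_i\cap g_\omega H_jg_\omega^{-1}]$, and $T_\omega$ acts as $\deg\omega\cdot P_{H_i}\rho(g_\omega)P_{H_j}$. So the $(i,j)$ block of $\Phi_\mu$ has the same norm, up to a fixed factor, as
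\[
\sum_{\omega\text{ of type }(i,j)}\mu(\omega)\deg\omega\,\big(P_{H_i}\rho(g_\omega)P_{H_j}\big)^{\otimes2}.
\]
Let $H=G_o\cap\bigcap_i H_i$. On nonnegative functions $P_H\le[H_i:H]P_{H_i}$. Hence replacing both projections by $P_H$ increases the norm by at most a fixed factor. Replacing $P_H$ by $P_{G_o}=P_{G_o}P_H$ does not increase it. The degree of the shape $G\cdot(o,g_\omega o)$ is at most a fixed multiple of $\deg\omega$. Thus the image $\mu'$ of $\mu$ under $\omega\mapsto G\cdot(o,g_\omega o)$ satisfies $\theta(\mu')\le C\theta(\mu)$.

If $G$ is discrete, take $\Omega=G$. Then $\theta(\mu)=\|(\rho\otimes\rho)(\mu)\|=\|\rho(\mu)\|$, and Kesten's theorem applies.
\end{proof}

The main result of this section is the following Alon--Boppana type inequality.

\begin{thm}\label{thm:AB}
Let $\mu$ be supported on shapes of $O$ of range at most $R$ and degree at most $D$. If $n=|\Gamma\backslash O|\ge2D\,t(X)$, then for every $m\ge1$,
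\[
2n\big(1+\log b(2mR)\big)\,\delta_X(2mR)\ \ge\ \big(2\theta(\mu)\big)^{-m}.
\]
\end{thm}

Let $E$ be the space of real functions in $L^2_0(X)$ supported on $\Gamma\backslash O$. It is preserved by all $T_\omega$. Put $\beta(R)=2\delta_X(R)(1+\log b(R))$.

\begin{lem}\label{lem:transfer}
Let $v,w,v',w'\in E$ be unit vectors. Let $a(\omega)$ and $A(\omega,\omega')$ be nonnegative and supported on shapes of range at most $R$. Then
\begin{align}
\sum_\omega a(\omega)|\langle T_\omega v,w\rangle|&\le\beta(R)\|T_a\|,\label{eq:one}\\
\sum_{\omega,\omega'}A(\omega,\omega')|\langle T_\omega v,w\rangle\langle T_{\omega'}v',w'\rangle|&\le\beta(R)^2\|T_A\|,\label{eq:two}
\end{align}
where $T_A=\sum A(\omega,\omega')T_\omega\otimes T_{\omega'}$.
\end{lem}

\begin{proof}
For a set $S$ of shapes of range at most $R$, splitting $S$ by the sign of $\langle T_\omega v,w\rangle$ gives
\[
\sum_{\omega\in S}|\langle T_\omega v,w\rangle|\le2\delta_X(R)\|T_S\|.
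\]
The set $S_s=\{a>s\}$ is empty for $s\ge\|T_a\|$, and $\|T_{S_s}\|\le\min(b(R),\|T_a\|/s)$. Integrating over $s$ proves \eqref{eq:one}.

For \eqref{eq:two}, apply \eqref{eq:one} to $a(\omega)=\sum_{\omega'}A(\omega,\omega')|\langle T_{\omega'}v',w'\rangle|$. It remains to bound $\|T_a\|$. For nonnegative unit vectors $\xi,\eta\in\ell^2(O)$, let $a'(\omega')=\sum_\omega A(\omega,\omega')\langle T_\omega\xi,\eta\rangle$. Since
\[
\langle T_{a'}\xi',\eta'\rangle=\langle T_A(\xi\otimes\xi'),\eta\otimes\eta'\rangle,
\]
we have $\|T_{a'}\|\le\|T_A\|$. By \eqref{eq:one} again,
\[
\langle T_a\xi,\eta\rangle=\sum_{\omega'}a'(\omega')|\langle T_{\omega'}v',w'\rangle|\le\beta(R)\|T_A\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AB}]
On $\Gamma\backslash O$, the matrix of $T_\omega$ has nonnegative integer entries and row sums $\deg\omega$. Its squared Hilbert--Schmidt norm is therefore at least $n\deg\omega$. The trivial functions account for at most $t(X)(\deg\omega)^2$ of this. So for $\omega$ in the support of $\mu$,
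\[
\big\|T_\omega|_E\big\|_{HS}^2\ge\tfrac12n\deg\omega .
\]
Let $(v_j)$ be an orthonormal basis of $E$, and let $e=(\dim E)^{-1/2}\sum v_j\otimes v_j$. Then
\[
\langle\Phi_\mu e,e\rangle=\sum_\omega\frac{\mu(\omega)}{\deg\omega}\cdot\frac{\|T_\omega|_E\|_{HS}^2}{\dim E}\ge\frac12 .
\]
Hence $(\Phi_\mu^*\Phi_\mu)^m$ has norm at least $2^{-2m}$ on $E\otimes E$.

On the other hand, this operator has the form $T_A$, with $A\ge0$ of range at most $2mR$ and $\|T_A\|=\theta(\mu)^{2m}$. By \eqref{eq:two}, its entries in the basis $v_j\otimes v_l$ are bounded by $\beta(2mR)^2\theta(\mu)^{2m}$. As $\dim(E\otimes E)\le n^2$, we get $2^{-2m}\le n^2\beta(2mR)^2\theta(\mu)^{2m}$.
\end{proof}

\begin{cor}\label{cor:obs}
If $G$ is obstructed, then the conclusion of Theorem \ref{thm:defect} holds, and $\U$ covers no Ramanujan family.
\end{cor}

\begin{proof}
Choose $\mu$ with $\theta(\mu)\le\frac14$. Every vertex is within bounded distance of $O$, so $|X|/C\le n\le|X|$. Apply Theorem \ref{thm:AB}, using $\log b(2mR)=O(m)$ and the monotonicity of $\delta_X$.
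\end{proof}

\section{Negative Curvature}\label{sec:neg}

In this section $\Gamma$ is not virtually cyclic, and $(Y,d)$ is one of the following proper geodesic spaces. Either $Y$ is the $1$-skeleton of $\U$ and is Gromov hyperbolic, or $Y=\U$ is CAT(0) and $\Gamma$ contains a rank one isometry. Balls $B(x,r)$ and neighborhoods $N_r(\cdot)$ are closed.

A geodesic line $L$ is \emph{$\kappa$-constricting} if the following holds. Whenever $p,q\in L$ are nearest points to $y,z\in Y$ and $d(p,q)>\kappa$, every geodesic $[y,z]$ meets $B(p,\kappa)$ and $B(q,\kappa)$. We call $a\in\Gamma$ \emph{axial} if $\langle a\rangle o$ is at finite Hausdorff distance from a constricting line $L_a$. The endpoints of $L_a$ are denoted $a^\pm$. We use two standard facts.

\begin{itemize}
\item[(Y1)] There is $\kappa_0$ such that two geodesic segments whose endpoints are $r$-close have Hausdorff distance at most $r+\kappa_0$.
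\item[(Y2)] The boundary $\partial Y$ is infinite, and the pairs $(a^-,a^+)$ with $a$ axial are dense among the pairs of distinct points of $\partial Y$.
\end{itemize}
For hyperbolic groups (Y2) is in \cite[\S8.2]{Gro}. In the CAT(0) case the density is \cite[Props.~3.4, 3.5]{CF}, and rank one axes are constricting by \cite[\S3 and Thm.~5.4]{BF}.

\subsection{Thin shapes}

A pair $(x,y)\in O\times O$ is \emph{$r$-thin} if every geodesic triangle with two vertices $x,y$ has a \emph{center}, that is, a point of $Y$ within distance $r$ of all three sides. This depends only on the shape of the pair.

\begin{lem}\label{lem:RD}
Let $\mu$ be uniform on $N$ shapes of $r$-thin pairs with $d(x,y)\le R$. Then $\theta(\mu)\le C_r(R+1)^3N^{-1/2}$.
\end{lem}

\begin{proof}
We first show that for $a\ge0$ supported on these shapes,
\begin{equation}\label{eq:RD}
\|T_a\|\le P\Big(\sum_\omega a(\omega)^2\deg\omega\Big)^{1/2},\qquad P=C(R+1)^{3/2}.
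\end{equation}
Increasing $r$, we may take all centers in $O$. Fix a geodesic $[x,o]$ for each $x\in O$, and put
\[
M(x)=O\cap N_r([x,o])\cap B(x,R+r).
\]
Let $I(x,y)$ be the set of points of $O$ within distance $r$ of some geodesic from $x$ to $y$. For $d(x,y)\le R$ both sets have $O(R+1)$ elements, the second by (Y1). For each of our pairs, $M(x)\cap M(y)\cap I(x,y)\ne\emptyset$.

Write $a(x,y)$ for the kernel of $T_a$. For nonnegative $\xi,\eta$ and $m\in O$, let $\xi_m,\eta_m$ be their restrictions to $\{x:m\in M(x)\}$. By Cauchy--Schwarz,
\[
\langle T_a\xi,\eta\rangle\le\sum_{m\in O}\Big(\sum_{x,y:\,m\in I(x,y)}a(x,y)^2\Big)^{1/2}\|\xi_m\|\,\|\eta_m\|.
\]
The inner sum is a column sum of a $G$-invariant kernel in $(x,m)$. It therefore equals the row sum $\sum_ya(o,y)^2|I(o,y)|$. Also $\sum_m\|\xi_m\|\|\eta_m\|=O(R+1)\|\xi\|\|\eta\|$. This proves \eqref{eq:RD}.

Now let $F,F'$ be nonnegative unit vectors in $\ell^2(O\times O)$, and put $\varphi(x)=\|F(x,\cdot)\|$ and $\varphi'(x)=\|F'(x,\cdot)\|$. Apply \eqref{eq:RD} to each $T_\omega$ in the second variable, and then to the sum in the first:
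\[
\langle\Phi_\mu F,F'\rangle\le\sum_\omega\frac{P}{N\sqrt{\deg\omega}}\langle T_\omega\varphi,\varphi'\rangle\le P^2N^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Chains of lines}

The next lemma is a standard local-to-global argument. We include it because we need the thinness.

\begin{lem}\label{lem:chain}
Let $c\ge\kappa_0$, $c>0$, and let $L_1,\dots,L_n$ be $c$-constricting lines with nearest point maps $\pi_i$. Let $x_0,\dots,x_n\in O$ satisfy
\[
x_{i-1},x_i\in N_c(L_i),\qquad d(x_{i-1},x_i)\ge100c\qquad(1\le i\le n),
\]
and $\pi_i(L_{i+1})\cup\pi_{i+1}(L_i)\subseteq B(x_i,c)$ for $i<n$. Then every geodesic $[x_0,x_n]$ meets all the balls $B(x_i,6c)$, and $(x_0,x_n)$ is $18c$-thin.
\end{lem}

\begin{proof}
We claim that for $z\in Y$ and $i<n$, one of $\pi_iz$ and $\pi_{i+1}z$ lies in $B(x_i,5c)$. Suppose the second does not, and let $p=\pi_iz$. Since $\pi_{i+1}p\in B(x_i,c)$, a geodesic $[z,p]$ contains a point $y\in B(x_i,2c)$. The point $p$ is also nearest to $y$ in $L_i$. So $d(y,p)\le3c$, which proves the claim.

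By induction, $u_i=\pi_ix_0\in B(x_{i-1},5c)$ and $v_i=\pi_ix_n\in B(x_i,5c)$ for all $i$. Hence $[x_0,x_n]$ meets $B(u_i,c)$ and $B(v_i,c)$. This gives the first assertion.

Let $z$ be a third vertex and $p_i=\pi_iz$. If $d(p_n,x_n)\le10c$, then $[z,x_0]$ meets $B(p_n,c)$, and $x_n$ is a center. Otherwise let $i$ be least with $d(p_i,x_i)>10c$. Then $[z,x_n]$ meets $B(p_i,c)$ and $B(v_i,c)$.

If $d(p_i,u_i)>c$, then $[z,x_0]$ meets $B(p_i,c)$ and $B(u_i,c)$. If not, then $p_i,u_i\in B(x_{i-1},6c)$, and $[z,x_0]$ meets $B(x_{i-1},11c)$. The latter is clear for $i=1$, and for $i>1$ it follows from $d(p_{i-1},x_{i-1})\le10c$.

So for each two of the points $p_i,u_i,v_i$, one of the three sides passes within $17c$ of both. By (Y1), all sides pass within $18c$ of the middle one of these three points of $L_i$.
\end{proof}

\begin{prop}\label{prop:two}
Let $a,b$ be axial elements with no common endpoint. If no element of $G$ maps $\{b^\pm\}$ onto $\{a^\pm\}$, then $G$ is obstructed.
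\end{prop}

\begin{proof}
Write $|x|=d(o,x)$. Choose $r_0\ge\kappa_0$ such that $L_a,L_b$ are $r_0$-constricting and within Hausdorff distance $r_0$ of $\langle a\rangle o$, $\langle b\rangle o$ respectively.

\emph{Step 1: projections.} There is $c\ge r_0$ such that any two lines $L=a^iL_a$ and $L'=b^jL_b$ project to each other into $B(o,c)$. Indeed, take $y_0\in L'\cap B(o,r_0)$, whose projection to $L$ lies in $B(o,3r_0)$. Let $p$ be the projection of another point of $L'$. Either $p$ is within $r_0$ of the projection of $y_0$, or $L'$ meets $B(p,r_0)$. In the second case $p$ lies in $N_{r_0}(\langle a\rangle o)\cap N_{2r_0}(\langle b\rangle o)$. This set is bounded, as there is no common endpoint. The other projection is treated in the same way.

\emph{Step 2: for large $k$, no $h\in G$ maps both $o$ and $b^ko$ into $N_{26c}(L_a)$.} Otherwise, by (Y1), there are $h_k\in G$ which map longer and longer segments of $L_b$ into $N_{28c}(L_a)$. Multiply $h_k$ by a power of $b$ on the right and a power of $a$ on the left, so as to bring the midpoint of the segment and its image near $o$. The new elements move $o$ a bounded distance, so a subsequence converges to some $h\in G$. Then $h\langle b\rangle o$ lies in a bounded neighborhood of $\langle a\rangle o$. So $h\{b^\pm\}=\{a^\pm\}$, a contradiction.

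\emph{Step 3: many shapes.} Fix such a $k$, and $M,M'$, with
\[
|b^ko|,\ |a^Mo|\ge100c,\qquad |a^{M'}o|\ge|a^Mo|+|b^ko|+12c .
\]
Consider the $2^n$ words
\[
w=a^{m_1}b^ka^{m_2}b^k\cdots a^{m_n}b^k,\qquad m_j\in\{M,M'\}.
\]
The partial products give points $x_0=o,x_1,\dots,x_{2n}=wo$ and translates of $L_a,L_b$. By Step 1 these satisfy the hypotheses of Lemma \ref{lem:chain}, so $(o,wo)$ is $18c$-thin. The same lemma, applied to initial parts of the chain, gives
\begin{equation}\label{eq:mono}
|x_i|\ge|x_{i-1}|+d(x_{i-1},x_i)-12c .
\end{equation}
Moreover, every geodesic $\gamma$ from $o$ to $wo$ satisfies $d(x_i,\gamma(|x_i|))\le12c$.

We claim that the $2^n$ shapes are distinct. Suppose that $go=o$ and $gwo=w'o$ for two different words. We may assume that $w$ begins with $ua^Mb^k$ and $w'$ with $ua^{M'}$, where $u$ is their common prefix. Put $y_1=ua^Mo$ and $y_2=ua^Mb^ko$. By \eqref{eq:mono} and the choice of $M'$,
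\[
|uo|\le|y_1|\le|y_2|\le|ua^{M'}o| .
\]
Let $\gamma$ be a geodesic from $o$ to $wo$, so that $g\gamma$ runs from $o$ to $w'o$. At the times $|uo|$ and $|ua^{M'}o|$, the geodesic $g\gamma$ is within $13c$ of $uL_a$. Between these times it is therefore within $14c$ of $uL_a$. Hence $gy_1,gy_2\in N_{26c}(uL_a)$, and $h=u^{-1}gua^M$ contradicts Step 2.

Lemma \ref{lem:RD} now gives measures with $\theta(\mu)=O(n^32^{-n/2})$.
\end{proof}

\begin{thm}\label{thm:neg}
If $G$ is not obstructed, then it is transitive on $\partial Y$, it has a cocompact amenable closed subgroup, and it acts properly and cocompactly on a locally finite tree.
\end{thm}

\begin{proof}
Fix an axial $a$. We first check that the orbit $G\cdot\{a^\pm\}$ is closed among the pairs of distinct boundary points. Let $g_j\{a^\pm\}\to\{\xi,\eta\}$ with $\xi\ne\eta$, and let $p_j\in g_jL_a$ be nearest to $o$. There are rays from $o$ to both ends of $g_jL_a$ which pass uniformly close to $p_j$. As $\xi\ne\eta$, the points $p_j$ stay bounded. After multiplying $g_j$ on the right by powers of $a$, the points $g_jo$ are bounded. A limit point of the $g_j$ then maps $\{a^\pm\}$ to $\{\xi,\eta\}$.

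By (Y2) and Proposition \ref{prop:two}, this orbit contains every pair of distinct points of $\partial Y\setminus\{a^\pm\}$. So $\partial Y=Ga^+\cup Ga^-$. Among three such points, two lie in the same $G$-orbit, which forces $Ga^+=Ga^-$.

Furthermore, any two such points are joined by a line. In the CAT(0) case this excludes flat planes, so $Y$ is hyperbolic \cite[III.H.1.5]{BH}.

The stabilizer of a boundary point is cocompact by transitivity, and it is amenable \cite{Ada}. Now we apply \cite[Thm.~D]{CCMT}. It states that a non-amenable hyperbolic locally compact group with a cocompact amenable closed subgroup is, modulo a compact normal subgroup, one of the following: the group of all, or of all orientation-preserving, isometries of a rank one symmetric space; or a group acting properly on a locally finite tree with two orbits of vertices. The first case is impossible, as $G$ is totally disconnected.
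\end{proof}

\section{Euclidean Buildings}\label{sec:build}

Triangles in a building of higher rank need not have centers, and we use a different argument. Let $\B$ be a thick, irreducible, locally finite Euclidean building of dimension at least two, on which $G$ acts continuously, properly and cocompactly. Assume that $\Gamma$ is torsion-free. Let $G_0$ and $\Gamma_0$ be the type-preserving subgroups. We use \cite{AB} for background.

Let $W$ be the affine Weyl group, $\mathcal A$ the model apartment with base chamber $e$, and $J$ the order of the finite Weyl group. A panel of type $s$ lies in $q_s+1$ chambers, where $q_s\ge2$ depends only on $s$ \cite[\S2]{Par}. Let $q=\max q_s$.

\begin{thm}\label{thm:build}
If $G$ is not obstructed, then $G_0$ is strongly transitive, and $\B$ is a Bruhat--Tits building.
\end{thm}

\subsection{Deficient steps}

Let $(c_0,\dots,c_\ell)$ be a minimal gallery of type $s_1\cdots s_\ell$. Let $d_i^+$ be the size of the orbit of $c_i$ under the subgroup of $G_0$ fixing $c_0,\dots,c_{i-1}$. Let $d_i^-$ be the size of the orbit of $c_{i-1}$ under the subgroup fixing $c_i,\dots,c_\ell$. Both are at most $q_{s_i}$.

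The $i$-th step is \emph{forward deficient} if $d_i^+<q_{s_i}$, and \emph{backward deficient} if $d_i^-<q_{s_i}$. A deficient step remains so when the gallery is extended.

\begin{lem}\label{lem:mixing}
Let $\mathbf w$ be a reduced word of a nonzero translation. The Markov chain on $\Gamma_0$-orbits of chambers which follows a uniformly random gallery of type $\mathbf w$ is irreducible and aperiodic.
\end{lem}

\begin{proof}
The transition operator is a product of operators $P_s$, each of which moves to a random $s$-adjacent chamber. The operator $P_s$ is self-adjoint, with eigenvalues in $\{1,-1/q_s\}$. If the product preserves the norm of $f$, then each factor in turn fixes $f$. All generators occur in $\mathbf w$, since proper parabolic subgroups of $W$ are finite. So $f$ is constant. The product therefore has norm less than one on functions of mean zero.
\end{proof}

\begin{lem}\label{lem:block}
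Suppose that some minimal gallery has a forward deficient step. Then there is a gallery $\gamma_0$, whose type $\mathbf u$ is a reduced word of a translation by a regular vector, with a forward deficient step and a backward deficient step which cross parallel walls.
\end{lem}

\begin{proof}
The hypothesis gives the following data: a type-preserving embedding $\phi\colon\mathcal A\to\B$, a half-apartment $\mathcal H\subseteq\mathcal A$ with wall $M$, a finite set $F$ of chambers of $\mathcal H$, and a chamber $c\in F$ with a panel $\sigma$ on $M$. The fixator of $\phi(F)$ is not transitive on the chambers other than $\phi(c)$ which contain $\phi(\sigma)$.

Choose a vector Weyl chamber which points out of $\mathcal H$ and has a facet parallel to $M$. Choose translation vectors $\lambda$ in its interior and $\nu$ in the relative interior of that facet. Put
\[
c'=c+N_1\nu,\qquad x=e-N\lambda,\qquad y=e+N\lambda,\qquad 1\ll N_1\ll N .
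\]
Every positive root, other than those defining walls parallel to $M$, is positive on $\nu$. So every half-apartment containing $x$ and $c'$ contains $F$. Hence the fixator of $\phi(x)$ and $\phi(c')$ fixes $\phi(F)$.

Let $\sigma'=\sigma+N_1\nu$. The panels $\phi(\sigma)$ and $\phi(\sigma')$ lie on one wall. So the projection between their sets of chambers is a bijection, which takes $\phi(c)$ to $\phi(c')$ and commutes with this fixator. Thus the fixator is not transitive on the other chambers at $\phi(\sigma')$.

For large $N$ there is a minimal gallery from $x$ to $y$ which crosses $M$ at $\sigma'$. Its image $\gamma_1$ under $\phi$ is forward deficient at this step.

Let $r$ be the reflection in $M$. Repeat the construction with
\[
(\phi\circ r,\ r\mathcal H,\ rF,\ rc,\ -\lambda,\ -\nu),
\]
and reverse the resulting gallery. For the same large $N$, we obtain a gallery $\gamma_2$, modelled on one from $x$ to $y$, which is backward deficient at $M$.

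The types $\mathbf w_1,\mathbf w_2$ of $\gamma_1,\gamma_2$ are reduced words of the translation by $2N\lambda$. Any concatenation of them is reduced. By Lemma \ref{lem:mixing}, for some $j$ a gallery of type $\mathbf w_1^j$ joins the end of $\gamma_1$ to the start of a $\Gamma_0$-translate of $\gamma_2$. The concatenation is the required $\gamma_0$, with $\mathbf u=\mathbf w_1^{j+1}\mathbf w_2$.
\end{proof}

\subsection{Folded galleries}

Fix the retraction $\varrho\colon\B\to\mathcal A$ centered at a chamber at infinity. Among the chambers containing a given panel, exactly one, the \emph{top} one, is mapped to the side of the wall which contains this chamber at infinity.

A step $c\to c'$ is \emph{up} if $c'$ is the top chamber, \emph{down} if $c$ is, and a \emph{fold} otherwise. Given its type, an up step is determined by its start, and a down step by its end. The \emph{pattern} of a gallery is its sequence of labels. The following lemma is the usual bound for positively folded galleries.

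\begin{lem}\label{lem:fold}
Let $\mathbf w$ be a reduced word, of length $\ell$, of the translation by a regular vector $\lambda$. A gallery of type $\mathbf w$ has fewer than $J$ folds, and at most $J(\ell+1)^J$ patterns occur. In an interval without folds, the steps crossing walls of one parallel class are all up or all down.
\end{lem}

\begin{proof}
Let $(e_i)$ be the gallery of type $\mathbf w$ from $e$ in $\mathcal A$. It crosses every wall in the direction of $\lambda$. For a gallery $(c_i)$ of the same type, write $\varrho(c_i)=g_ie_i$ with $g_i\in W$, and let $\bar g_i$ be the linear part.

If the $i$-th step is not a fold, then $g_i=g_{i-1}$, and the step is up exactly when $\bar g_i\lambda$ points to the top side of the image wall. This gives the last assertion.

At a fold, $\bar g_{i-1}\lambda$ points to the top side, and $\bar g_i\lambda$ is its reflection. So the inner product of $\bar g_i\lambda$ with a fixed vector inside the chamber at infinity strictly decreases. As $\bar g_i$ takes at most $J$ values, there are fewer than $J$ folds. Finally, the pattern is determined by $\bar g_0$ and the positions of the folds.
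\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:build}]
Suppose that there is a forward deficient step, and take $\gamma_0,\mathbf u$ from Lemma \ref{lem:block}. We show that $G$ is obstructed.

Let $\mathbf w=\mathbf u^{Jm}=s_1\cdots s_\ell$ and $Q=\prod_iq_{s_i}$. We view $\mathbf w$ as $J$ \emph{stretches}, each made of $m$ copies of $\mathbf u$. Galleries of type $\mathbf w$ are determined by their endpoints. So their $G_0$-orbits are shapes of the proper $G_0$-set of chambers.

Call such a shape \emph{good} if, in each stretch, at least $\varepsilon m$ of the $m$ blocks are $G_0$-translates of $\gamma_0$. By Lemma \ref{lem:mixing} and the law of large numbers for finite Markov chains, there is $\varepsilon>0$ such that for large $m$, at least half of the $Q$ galleries from a given chamber are good. Thus $Z=\sum_{\omega\text{ good}}\deg\omega\ge Q/2$. For the measure $\mu(\omega)=\deg\omega/Z$ on good shapes,
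\[
\Phi_\mu=Z^{-1}\Psi,\qquad\Psi=\sum_{\omega\text{ good}}T_\omega\otimes T_\omega .
\]
The kernel of $\Psi$ is the indicator of pairs of galleries of the same good shape. Split it as $\Psi=\sum_{p,p'}\Psi_{p,p'}$ according to the two patterns. Put
\[
A(p)=\prod_{i\text{ down or fold}}q_{s_i},\qquad B(p)=\prod_{i\text{ up or fold}}q_{s_i},
\]
so that $A(p)B(p)\le q^JQ$. There are at most $A(p)$ galleries of pattern $p$ with a given start, and at most $B(p)$ with a given end.

Now fix the shape as well. Two galleries of the same shape which agree up to $c_{i-1}$ differ by an element of $G_0$ fixing $c_0,\dots,c_{i-1}$. So there are at most $d_i^+$ choices for $c_i$, and we may replace $q_{s_i}$ by $d_i^+$ in $A(p)$. In the same way we may replace $q_{s_i}$ by $d_i^-$ in $B(p)$.

By Lemma \ref{lem:fold}, the pattern $p'$ has a stretch without folds. In it, the steps across the parallel class of Lemma \ref{lem:block} are all down or all up. Put $\eta=(1-1/q)^{\varepsilon m}$. In the first case, at most $\eta A(p')$ galleries have pattern $p'$, a given good shape and a given start. In the second case, at most $\eta B(p')$ have pattern $p'$, a given good shape and a given end.

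To bound a row or column sum of $\Psi_{p,p'}$, choose the first gallery freely. This fixes the shape of the second. The Schur test gives
\[
\|\Psi_{p,p'}\|^2\le\eta\,A(p)A(p')B(p)B(p')\le\eta\,q^{2J}Q^2 .
\]
Therefore $\theta(\mu)\le2J^2(\ell+1)^{2J}q^J\sqrt\eta$, which tends to zero as $m\to\infty$. By Lemma \ref{lem:change}, $G$ is obstructed.

So if $G$ is not obstructed, no step is forward deficient. By induction on length, each chamber stabilizer is transitive on the chambers at any given Weyl distance. Thickness then makes $G_0$ transitive on the chambers at each panel, and hence on all chambers.

Every finite subset of an apartment lies in the convex hull of two chambers. So a type-preserving isomorphism of apartments is induced by $G_0$ on every finite subset. By compactness it is induced by an element of $G_0$. This is strong transitivity.

In particular $G$ is transitive on the chambers at infinity. A thick, irreducible, locally finite Euclidean building of dimension at least two with such a cocompact group is a Bruhat--Tits building \cite[Cor.~E]{CM}.
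\end{proof}

\section{Ramanujan Graphs and Complexes}\label{sec:final}

\subsection{The rigidity theorems}

By Corollary \ref{cor:obs}, Theorems \ref{thm:graphs}--\ref{thm:defect} follow once we derive the conclusions of Theorems \ref{thm:graphs}--\ref{thm:hyp} from the assumption that $G$ is not obstructed. We make this assumption throughout the subsection.

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
If $\Gamma=\pi_1(X_1)$ is virtually cyclic, then so are all the $\pi_1(X_i)$. Otherwise, by Theorem \ref{thm:neg}, they act properly and cocompactly on a locally finite tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
The line is the case $K=k=1$. Otherwise $G$ is transitive on the ends of $\U$, by Theorem \ref{thm:neg}. Let $\mathcal T$ be the tree obtained by suppressing the vertices of degree two.

In a closed noncompact subgroup of $\Aut(\mathcal T)$ which is transitive on ends, each vertex stabilizer is transitive on ends \cite[Lem.~3.1.1]{BM}. So each vertex stabilizer is transitive on the incident edges, and $G$ is transitive on the edges of $\mathcal T$. Hence $\mathcal T$ is biregular, and all its edges come from paths of the same length.
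\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
The rank rigidity theorem \cite[Thm.~A]{RR} states the following. A locally compact, geodesically complete CAT(0) space with a geometric group action contains a periodic geodesic of rank one, or is a symmetric space or a Euclidean building of higher rank, or is a nontrivial product. The last case is excluded by hypothesis.

Suppose that $\Gamma$ has a rank one axis. If $\Gamma$ is virtually cyclic, then $\U$ is flat \cite[Cor.~C]{AdB}, so it is a line. Otherwise Theorem \ref{thm:neg} shows that $G$ fixes no point at infinity and has a cocompact amenable subgroup. By \cite[Thm.~B]{CM}, such a space is a product of flats, symmetric spaces, Bruhat--Tits buildings and biregular trees. Being quasi-isometric to a tree, $\U$ is a biregular tree.

Suppose that $\U$ is a symmetric space of higher rank. Then $G$ is a totally disconnected closed subgroup of a Lie group, hence discrete. It is non-amenable, since $\U$ is not flat. This contradicts Lemma \ref{lem:change}.

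Finally, suppose that $\U$ is a Euclidean building. Give it its canonical thick simplicial structure, which all isometries preserve. The group $\Gamma$ is torsion-free, as it acts freely on a CAT(0) space. So Theorem \ref{thm:build} applies.
\end{proof}

\subsection{Ramanujan complexes without buildings}

We now prove Theorem \ref{thm:example}. Let
\[
A=\F_2\big[t,t^{-1},(t+1)^{-1}\big],\qquad
V=\big(\F_2((t))\times\F_2((t+1))\times\F_2((t^{-1}))\big)^2 .
\]
Then $A^2$ is discrete and cocompact in $V$. Choose a free subgroup $\Lambda_0\le SL_2(\F_2[t])$ of rank two. Let $\Lambda=\langle t,t+1\rangle\times\Lambda_0\le GL_2(A)$, where the first factor acts by scalars. For a polynomial $f$ coprime to $t(t+1)$, put
\[
H=V\rtimes\Lambda,\qquad\Gamma_f=(fA)^2\rtimes\Lambda .
\]
The $\Gamma_f$ are uniform lattices in the totally disconnected group $H$, and $[\Gamma_1:\Gamma_f]=4^{\deg f}$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
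\emph{The complex.} The group $A^2\rtimes\langle t,t+1\rangle\cong(A\otimes\F_4)\rtimes\mathbb Z^2$ is finitely presented \cite[\S4]{BNW}. Hence so is its extension $\Gamma_1$ by $\Lambda_0$. So a Rips complex of a Cayley--Abels graph of $H$ is simply connected, for a large parameter.

Pass to its second barycentric subdivision. The action is then regular in the sense of \cite[III.1]{Bre}. Thus quotients by subgroups are simplicial complexes, and the $H$-orbit of an ordered cell is determined by the orbits of its vertices. Number the orbits of vertices, and attach a pendant path of length $j$ to each vertex of the $j$-th orbit. Call the result $\U$. It is simply connected, and $G=\Aut(\U)$ has the same orbits on ordered cells as $H$.

Stabilizers of cells in $H$ are compact. They lie in $V$, since $\Lambda$ is discrete and torsion-free. They fall into finitely many $\Lambda$-orbits, and $\Lambda$ preserves $(fA)^2$. By the product formula, $(fA)^2$ meets a given compact subgroup of $V$ trivially once $\deg f$ is large. For such $f$ the group $\Gamma_f$ acts freely, and $X_f=\Gamma_f\backslash\U$ has fundamental group $\Gamma_f$.

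\emph{The spectrum.} By Fourier expansion on the compact group $V/(fA)^2$, the orthogonal complement of the constants in $L^2(\Gamma_f\backslash H)$ is a direct sum of representations induced from characters of the groups $V\rtimes\Lambda_\chi$. Here $\Lambda_\chi$ is the stabilizer of a nontrivial character $\chi$ of $V$.

Under the dual action, $\Lambda_\chi$ fixes a nonzero vector in a plane over one of the three local fields. So it is solvable, and $V\rtimes\Lambda_\chi$ is amenable. Each summand is therefore weakly contained in $L^2(H)$.

A geometric operator commutes with $H$, so it is a matrix of convolutions by elements of $C_c(H)$. By weak containment, its action on the complement of the $H$-invariant functions on the cells of $X_f$ extends to a unital $*$-homomorphism of the $C^*$-algebra which the geometric operators generate on $L^2(\U)$. Such a homomorphism does not enlarge spectra. The $H$-invariant functions are $G$-invariant, and hence trivial. So $X_f$ is Ramanujan.

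\emph{Expansion.} The graph Laplacian of $\U$ is bounded away from zero, as $\Gamma_1$ is non-amenable. This bounds the Laplacian of $X_f$ from below on the complement of the $H$-invariant functions. On the $H$-invariant functions it is the Laplacian of one fixed finite connected weighted graph. So the $X_f$ are expanders, and by Lemma \ref{lem:trivial} they form a Ramanujan family.
\end{proof}

\end{document}
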